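# Uniqueness of divide-and-color representations by a triangular change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steif and Tykesson determined, in six settings, the values of $n$ for which the law of a random partition of $n$ points can be recovered from a random two-coloring of its blocks. We prove all six statements by one short, self-contained argument. A triangular change of variables decouples the problem and reduces it to the central moments of a single coin toss. The same argument gives the exact rank of the coloring map for an arbitrary set of coloring parameters.

## 1. The theorem and earlier proofs

Let $n\ge2$, and let $\nu$ be the law of a random partition $\pi$ of $[n]=\{1,\dots,n\}$. Color the blocks of $\pi$ independently, with $1$ with probability $p$ and with $0$ otherwise. Let $X_i$ be the color of the block containing $i$, and let $\Phi_p(\nu)$ be the law of $(X_1,\dots,X_n)$. We extend $\Phi_p$ linearly to signed measures. A measure on partitions is *exchangeable* if it is invariant under permutations of $[n]$.

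Let $P\subseteq(0,1)$ be nonempty. Call a class of laws *identifiable from $P$* if any two laws $\nu,\nu'$ in the class with $\Phi_p(\nu)=\Phi_p(\nu')$ for all $p\in P$ are equal. The following is the main theorem of Steif and Tykesson on finite sets, with their labels.

**Theorem 1** ([ST, Theorem 2.1]). *Identifiability from $P$ holds for exactly the following values of $n$.*

| $P$ | all laws | exchangeable laws |
|---|---|---|
| $\{1/2\}$ | (A) $n\le2$ | (B) $n\le2$ |
| $\{p\}$, with $p\ne1/2$ | (C) $n\le3$ | (D) $n\le3$ |
| $(0,1)$ | (E) $n\le3$ | (F) $n\le5$ |

In [ST], parts (E) and (F) use all $p\in[0,1]$. This is equivalent, since at $p=0$ and $p=1$ the coloring does not depend on the partition.

**Earlier proofs.** The proof in [ST] first shows monotonicity in $n$ and then treats the boundary cases separately. It uses an $8\times5$ matrix for $n=3$, and an auxiliary lemma and an elimination argument for $n=5$. It also uses four explicit pairs of measures, each to be verified by calculation. The pair for $n=6$ was found by computer.

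Forsström and Steif [FS] later computed the rank of $\Phi_p$ for one fixed $p$. It is $2^{n-1}$ for $p=1/2$ and $2^n-n$ otherwise. On exchangeable measures the corresponding ranks are $\lfloor n/2\rfloor+1$ and $n$. Comparing these with the numbers of set partitions and integer partitions gives a second proof of (A)–(D). These ranks do not decide (E) and (F), for which I know no earlier proof except the original one.

**What is new.** We change coordinates on the space of measures on partitions so that each unknown occurs in only one equation. All six parts then follow from one criterion (Section 2). The proof needs no reduction in $n$, no rank computation, no constructed counterexamples and no cited result.

Section 3 is not needed for Theorem 1. It uses the same coordinates to compute the joint rank of $(\Phi_p)_{p\in P}$ for every $P$. To my knowledge this formula is new, apart from the one-parameter cases in [FS] and the small cases implied by Theorem 1.

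**Credit for the ingredients.** The centered products in Step 2 form the standard $p$-biased Fourier–Walsh basis, up to normalization [O, §8.4]. They appear in matrix form in [FS], applied to partitions with at most one nonsingleton block. They also appear in [F, §3], applied to all partitions at $p=1/2$. Passing to positive and negative parts, and letting $p\to0$, are both used in [ST]. Identity (3) is the classical equality case of Pearson's inequality between skewness and kurtosis.

## 2. Proof of Theorem 1

A *pattern on* $S\subseteq[n]$ is a partition $\sigma$ of $S$ with no singleton block. We call $S$ its *support*, and the multiset of its block sizes its *shape*. The empty partition is a pattern on $\emptyset$.

Write $\pi|_S$ for the partition that $\pi$ induces on $S$. For a signed measure $\nu$ on partitions of $[n]$ and a pattern $\sigma$ on $S$, put
$$u_\sigma=\nu\{\pi:\ \pi|_S=\sigma\}.$$

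**Step 1. The numbers $u_\sigma$ are coordinates for $\nu$.**

Deleting singleton blocks is a bijection $\pi\mapsto\pi^\circ$ from partitions of $[n]$ to patterns. If $\pi|_S=\sigma$, then no point of $S$ is a singleton of $\pi$. So either $\pi^\circ=\sigma$, or $\pi^\circ$ has support strictly larger than $S$. Conversely, $\pi^\circ=\sigma$ implies $\pi|_S=\sigma$.

Thus, when patterns are ordered by size of support, the linear map $\nu\mapsto(u_\sigma)$ is triangular with ones on the diagonal. It is therefore bijective. It also commutes with permutations of $[n]$, so $\nu$ is exchangeable if and only if $u_\sigma$ depends only on the shape of $\sigma$.

**Step 2. In these coordinates the equation $\Phi_p(\nu)=0$ decouples.**

Let $q=1-p$. The $j$th central moment of one color is
$$m_j=pq^j+q(-p)^j.$$
For a partition $\sigma$ put $m_\sigma=\prod_{B\in\sigma}m_{|B|}$, regarded as a function of $p$.

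Different blocks have independent colors. Hence, given $\pi$, the mean of $\prod_{i\in S}(X_i-p)$ is $m_{\pi|_S}$. Since $m_1=0$, this vanishes unless $\pi|_S$ is a pattern. Summing against $\nu$ gives
$$\int\prod_{i\in S}(x_i-p)\,d\Phi_p(\nu)=\sum_{\sigma\text{ pattern on }S}u_\sigma\, m_\sigma(p).\tag{1}$$

The products $\prod_{i\in S}(x_i-p)$ span the multilinear polynomials, and hence all functions on $\{0,1\}^n$. So $\Phi_p(\nu)=0$ for all $p\in P$ if and only if
$$\sum_{\sigma\text{ pattern on }S}u_\sigma\, m_\sigma=0\ \text{ on }P,\qquad\text{for every }S\subseteq[n].\tag{2}$$

**Step 3. A criterion.**

Identifiability fails exactly when (2) has a nonzero solution $\nu$, required to be exchangeable in the exchangeable case. In one direction, take the difference of two laws with the same images. In the other, a solution has total mass $u_\emptyset=0$. Its positive and negative parts, divided by their common mass, are then distinct laws in the class with the same images.

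By Step 1 the $u_\sigma$ are free variables, and each occurs in only one equation of (2). In the exchangeable case there is one variable for each shape and one equation for each size $k=|S|$. Collecting equal terms just multiplies each $m_\sigma$ by a positive integer. Therefore:

> Identifiability from $P$ holds if and only if, for every $k\le n$, the list of functions $m_\sigma$ is linearly independent on $P$. For all laws, $\sigma$ runs over all patterns on $[k]$. For exchangeable laws, it runs over one pattern on $[k]$ of each shape.

**Step 4. Reading off the answer.**

With one entry per shape, the lists are as follows.

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| list | $1$ | empty | $m_2$ | $m_3$ | $m_4,\ m_2^2$ | $m_5,\ m_2m_3$ | $m_6,\ m_2m_4,\ m_3^2,\ m_2^3$ |

For $k\le3$ there is at most one pattern on $[k]$, so the two classes have the same lists. With $v=pq>0$ and $s=q-p$, we have
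$$m_2=v,\qquad m_3=vs,\qquad m_4=vs^2+v^2.$$

The lists for $k\le2$ are always independent. The list for $k=3$ is dependent exactly when $P=\{1/2\}$. This proves **(A)** and **(B)**, and gives identifiability for $n\le3$ in the other four cases.

If $P$ is a single point, any two functions on $P$ are dependent. So the list for $k=4$ is dependent in both classes. This proves **(C)** and **(D)**.

For the class of all laws, the list for $k=4$ contains $m_2^2$ three times, once for each pairing of $[4]$. It is therefore dependent for every $P$. This proves **(E)**.

Finally, take exchangeable laws and $P=(0,1)$. For each $j\ge2$ we have $m_j\sim p$ as $p\to0$. So for $k=4$ and $k=5$ the two entries are asymptotic to $p$ and $p^2$, and are independent. The list for $k=6$ is dependent, because
$$m_2m_4=v^2s^2+v^3=m_3^2+m_2^3.\tag{3}$$
This proves **(F)**. $\qquad\blacksquare$

## 3. The rank for an arbitrary set of parameters

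For nonempty $P\subseteq(0,1)$, define the possibly infinite numbers
$$r_0=\#\{p(1-p):p\in P\},\qquad r_1=\#\{p(1-p):p\in P,\ p\ne1/2\}.$$
Put $d_0=1$. For $k\ge1$, write $k=2h+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put $d_k=\min(h,r_\varepsilon)$.

**Theorem 2.** *The linear map $\nu\mapsto(\Phi_p(\nu))_{p\in P}$ has rank $\sum_{k=0}^n\binom nk d_k$ on signed measures. It has rank $\sum_{k=0}^n d_k$ on exchangeable signed measures.*

*Proof.* By Steps 1 and 2, the rank is the sum of the ranks of the separate equations (2). There is one equation for each subset of $[n]$, or one for each size in the exchangeable case. So it suffices to show that the functions $m_\sigma$, for patterns $\sigma$ on $[k]$, span a space of dimension $d_k$ on $P$. This is clear for $k\le1$. Let $k=2h+\varepsilon\ge2$.

The numbers $q$ and $-p$ are the roots of $y^2=sy+v$. Hence
$$m_{j+2}=s\,m_{j+1}+v\,m_j.$$
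By induction, for $j\ge2$ the function $m_j$ is $vs^{j-2}$ plus a linear combination of the $v^as^{j-2a}$ with $1<a\le j/2$. So if $\sigma$ has $b$ blocks, then $m_\sigma$ is $v^bs^{k-2b}$ plus a linear combination of the $v^as^{k-2a}$ with $b<a\le h$.

Every $b\in\{1,\dots,h\}$ occurs. By triangularity, and since $s^2=1-4v$, the $m_\sigma$ have the same span as the functions
$$v^bs^{k-2b}=vs^{\varepsilon}\cdot v^{b-1}(1-4v)^{h-b},\qquad 1\le b\le h.$$
The $h$ polynomials $v^{b-1}(1-4v)^{h-b}$ have degree less than $h$ and distinct orders of vanishing at $v=0$. They therefore form a basis of the polynomials of degree less than $h$, and the span is
$$\{\,vs^\varepsilon f(v):\ \deg f<h\,\}.$$

Such a function vanishes on $P$ exactly when $f$ vanishes at the $r_\varepsilon$ values of $v$ counted above. By polynomial interpolation, restriction to $P$ has rank $\min(h,r_\varepsilon)$. $\qquad\blacksquare$

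Taking $P$ to be a single point recovers the four rank formulas of [FS]. For several parameters we get the following.

**Corollary 3.**

1. *For $P=(0,1)$, the rank is $1+(n-1)2^{n-2}$ on signed measures and $1+\lfloor n^2/4\rfloor$ on exchangeable signed measures.*
2. *In either class of laws, agreement of $\Phi_p(\nu)$ and $\Phi_p(\nu')$ on $P$ always forces agreement for all $p$ if and only if*
$$r_0\ge\lfloor n/2\rfloor\quad\text{and}\quad r_1\ge\lfloor (n-1)/2\rfloor.$$

*Proof.* For $P=(0,1)$ we have $d_k=\lfloor k/2\rfloor$ for $k\ge1$. Part 1 follows from
$$\sum_{k=0}^n\binom nk\lfloor k/2\rfloor=\frac{n2^{n-1}-2^{n-1}}2,\qquad \sum_{k=0}^n\lfloor k/2\rfloor=\lfloor n^2/4\rfloor.$$

For part 2, the kernel for $P$ contains the kernel for $(0,1)$. By Step 3, each element of the kernel for $P$ is a multiple of a difference of two laws in the class. So the stated property holds exactly when the two kernels are equal. By Theorem 2, this means that $d_k=\lfloor k/2\rfloor$ for $1\le k\le n$, which is the stated condition. $\qquad\blacksquare$

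In particular, any $\lfloor n/2\rfloor$ distinct parameters in $(0,1/2)$ determine the law of the coloring for every $p$, and no smaller set of parameters does. It was observed in [ST, Remark 2.3] that $n+1$ parameters suffice.
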